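# Transport coefficients from the two-time correlations of the current in non-equilibrium diffusive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuating hydrodynamics gives the two-time correlations of a boundary-driven diffusive system in terms of its diffusivity and its mobility. We prove the converse. The correlations of the currents at the two reservoirs, in a single steady state, determine both functions over the whole range of densities if and only if every relaxation mode contributes to them. This condition holds for any diffusivity when the mobility is monotone, and at any bias for the symmetric exclusion process. When $N$ modes do not contribute, the systems with the same correlations form a family with exactly $2N$ parameters, which we construct locally in closed form. The noise at one reservoir alone is never sufficient.

## 1. Introduction

The currents that a system exchanges with its reservoirs can be recorded without disturbing it, and it is natural to ask how much their fluctuations reveal. Consider a one-dimensional diffusive system of length $L$ between reservoirs at densities $\rho_a>\rho_b$. On the scales $x=X/L$ and $\tau=t/L^2$ it obeys fluctuating hydrodynamics [1, 2],

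$$
\partial_\tau\rho=-\partial_xJ,\qquad J=-D(\rho)\partial_x\rho+\eta,\qquad \langle\eta(x,\tau)\eta(y,\tau')\rangle=\frac{\sigma(\rho)}{L}\delta(x-y)\delta(\tau-\tau'), \tag{1}
$$

where $D$ is the diffusivity and $\sigma$ the mobility.

Sadhu and Derrida [3] derived from (1) the two-time correlations of the density and of the current in the steady state. They also expressed a response function through correlations measured in the bulk. The long-time variance of the current had been obtained in [4], and finite-frequency noise had been studied for diffusive conductors [5]. Recent extensions treat relaxation towards the steady state at constant $D$ [6] and multi-time statistics on the infinite line [7]. These works go from the transport coefficients to the correlations.

Here we turn the result of [3] into an equivalence, using only the correlations at the two contacts. Let $I_0=-\delta J(0,\tau)$ and $I_1=\delta J(1,\tau)$ be the fluctuations of the currents leaving the system. Their spectral matrix is

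$$
S_{ij}(s)=L\int_{-\infty}^{\infty}d\tau\,e^{-s\tau}\langle I_i(\tau)I_j(0)\rangle,\qquad s=\mathrm i\omega,\quad i,j\in\{0,1\}, \tag{2}
$$

taken to leading order in $1/L$. We first show that, for arbitrary $D$ and $\sigma$,

$$
L\langle I_i(\tau)I_j(0)\rangle=\sum_{n\ge1}c_{ni}\,G_{nj}\,e^{-\lambda_n\tau}\qquad\text{for }\tau>0. \tag{3}
$$

The relaxation rates $\lambda_n$ and the non-zero numbers $c_{ni}$ depend only on $D$, while $G_{nj}$ is linear in $\sigma$. We write $k_n=c_{n1}/c_{n0}$, and we call mode $n$ *silent* if $G_{n0}=G_{n1}=0$.

Throughout, $\rho_a$ and $\rho_b$ are known, and a *system* is a pair $(D,\sigma)$ of positive $C^2$ functions on $[\rho_b,\rho_a]$.

**Theorem.** *The number $N$ of silent modes of a system is finite.*

*(i) If $N=0$, no other system has the same spectral matrix.*

*(ii) If $N>0$, all systems with the same spectral matrix have $N$ silent modes. They are labelled one-to-one by the pairs $(\lambda_n,k_n)$ of these modes, and the labels fill an open subset of $\mathbb R^{2N}$.*

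*(iii) One has $N=0$, whatever $D$ is, when*

$$
\int_{\rho_b}^{\rho_a}|\sigma'(\rho)|\,d\rho<\max\{\sigma(\rho_a),\sigma(\rho_b)\}, \tag{4}
$$

*and in particular when $\sigma$ is monotone. One also has $N=0$ when $D$ is constant and $\sigma$ is quadratic. There are systems with $N=1$.*

*(iv) The spectrum $S_{00}$ of one contact never determines the system. It is shared by families with arbitrarily many parameters.*

The diffusivity is recovered from the poles and residues of $S$. The mobility along the average profile $\bar\rho(x)$ then follows from the cross-spectrum at real frequencies:

$$
\int_0^x\sigma(\bar\rho(y))\,dy=-x\,S_{01}(0)+\frac2\pi\int_0^\infty\frac{d\omega}{\omega}\,\mathrm{Im}\big[g_x(0,\mathrm i\omega)\,g_x(1,-\mathrm i\omega)\,S_{01}(\mathrm i\omega)\big]. \tag{5}
$$

The function $g_x$, defined in section 2, depends only on $D$. At $x=1$ this is the variance formula of [4].

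When $N=0$, the noise at the contacts therefore fixes all the bulk correlations computed in [3]. It also fixes both response functions found there, including the one for which no expression in terms of correlations was obtained.

Transport coefficients have previously been estimated from density fluctuations observed inside the system [8]. Closer to our problem is the deterministic heat equation with an unknown initial state. There, boundary data identify the coefficient when all modes are excited, and modes that are not excited obstruct the identification [9, 10]. For waves driven by random sources, Müller and Hohage [11] recover a potential from covariances on two surfaces, using an exterior source of known covariance, and give examples of non-uniqueness for one surface. In (1) there is no known source, and both the medium and the noise strength are unknown.

We use two classical tools: Krein's theorem on vibrating strings [12, 13] and the Darboux transformation that moves one eigenvalue [14]. To our knowledge, the criterion (4), the formula (5) and the transformation of the noise strength that leads to (ii) and (iv) are new. As in [3], we take (1) as the starting point. The theorem concerns exact data, and we make no claim about stability under measurement errors.

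Section 2 derives (3), and section 3 studies the silent modes. Section 4 recovers $D$ and $\sigma$, and section 5 constructs the systems with equal correlations. Two longer calculations are in the appendices.

## 2. Fluctuating hydrodynamics

The average profile satisfies $D(\bar\rho)\bar\rho'=-\langle J\rangle$. We define

$$
m(x)=\frac1{D(\bar\rho(x))},\qquad w(x)=\sigma(\bar\rho(x)). \tag{6}
$$

Conversely, any two positive $C^2$ functions $m,w$ on $[0,1]$ come from exactly one system, because

$$
\bar\rho(x)=\rho_a-\langle J\rangle\int_0^xm,\qquad \langle J\rangle=\frac{\rho_a-\rho_b}{\int_0^1m}. \tag{7}
$$

We may therefore work with the pair $(m,w)$. To leading order, the fluctuation $r=\rho-\bar\rho$ vanishes at both ends and obeys

$$
\partial_\tau r=-\partial_x\delta J,\qquad \delta J=\eta-\partial_x(r/m), \tag{8}
$$

with a noise of strength $w(x)/L$.

### 2.1 Spectral distribution

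The adjoint of (8) is the equation of a string with mass density $m$,

$$
\varphi''=s\,m\,\varphi. \tag{9}
$$

Let $\varphi_j(x,s)$ be the solution equal to $1$ at $x=j$ and to $0$ at the other end. Let $g_z(x,s)$ be the solution that vanishes at $x=z$ with slope $1$. It is entire in $s$.

Take a Fourier component of (8) with time dependence $e^{s\tau}$ and integrate by parts. The first equation gives $\int\varphi'\delta J=[\varphi\,\delta J]_0^1+s\int\varphi r$. The second gives $\int\varphi'\delta J=\int\varphi'\eta+s\int\varphi r$. Hence $I_j=\int\varphi_j'\eta$, and

$$
S_{ij}(s)=\int_0^1w(x)\,\varphi_i'(x,s)\,\varphi_j'(x,-s)\,dx. \tag{10}
$$

Representations of this kind are familiar for diffusive conductors [5]. The right-hand side is meromorphic in $s$, so it is fixed by its values on any interval of frequencies.

If $\varphi_\pm$ solve (9) at $\pm s$, then $(\varphi_+\varphi_-)''=2\varphi_+'\varphi_-'$. Two integrations by parts in (10) then give

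$$
2S_{ij}(s)=w(j)Y_{ij}(s)+w(i)Y_{ij}(-s)+(-1)^i\delta_{ij}w'(i)+\int_0^1w''\varphi_i(x,s)\varphi_j(x,-s)\,dx. \tag{11}
$$

Here $Y_{0j}=-\varphi_j'(0,s)$ and $Y_{1j}=\varphi_j'(1,s)$. This symmetric matrix is the admittance: a modulation $\delta\rho\,e^{s\tau}$ of the density $\rho$ of reservoir $j$ produces the outgoing currents $-Y_{ij}D(\rho)\,\delta\rho\,e^{s\tau}$. For constant $w$, (11) is the Nyquist relation.

### 2.2 Two-time correlations in terms of the relaxation modes

The modes are the solutions of $\psi_n''=-\lambda_nm\psi_n$ that vanish at both ends, normalized by $\int m\psi_n^2=1$. We set

$$
c_{n0}=\psi_n'(0)>0,\qquad c_{n1}=-\psi_n'(1)\neq0. \tag{12}
$$

The eigenvalues are positive and simple. The standard Sturm–Liouville estimates (see [14], after a Liouville change of variable) show that $|c_{nj}|$ is of order $n$ and that

$$
\sqrt{\lambda_n}=\frac{n\pi}{\ell}+O(1/n),\qquad \ell=\int_0^1\sqrt m\,dx. \tag{13}
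$$

Green's identity gives $\int m\psi_n\varphi_j=c_{nj}/(s+\lambda_n)$, so that in $L^2$

$$
\varphi_j(x,s)=\sum_n\frac{c_{nj}\psi_n(x)}{s+\lambda_n}. \tag{14}
$$

It also gives $Y_{ij}(s)-Y_{ij}(0)=s\int m\,\varphi_i(x,0)\varphi_j(x,s)\,dx$. By Parseval's identity,

$$
Y_{ij}(s)=(-1)^{i+j}+\sum_n\frac{c_{ni}c_{nj}}{\lambda_n}\,\frac{s}{s+\lambda_n}. \tag{15}
$$

The function $\Delta(s)=g_0(1,s)$ is entire of order $1/2$, equals $1$ at $s=0$, and has simple zeros at the points $-\lambda_n$. We apply Hadamard's factorization to it, and compare the residue of $\varphi_1=g_0/\Delta$ with (14). This gives

$$
\Delta(s)=\prod_n\Big(1+\frac s{\lambda_n}\Big),\qquad c_{n0}c_{n1}=\frac1{\Delta'(-\lambda_n)}. \tag{16}
$$

In the half-plane $\mathrm{Re}\,s<0$, the only possible poles of (10) are simple poles at the points $-\lambda_n$, with

$$
\operatorname*{Res}_{s=-\lambda_n}S_{ij}=c_{ni}G_{nj},\qquad G_{nj}=\int_0^1w\,\psi_n'(x)\,\varphi_j'(x,\lambda_n)\,dx. \tag{17}
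$$

Thus mode $n$ is silent exactly when $S$ has no pole at $-\lambda_n$. Integrating by parts as in (11),

$$
2G_{nj}=-w(j)c_{nj}-\int_0^1w'\,(\psi_n\varphi_j)'\,dx=-w(j)c_{nj}+\int_0^1w''\psi_n\varphi_j\,dx, \tag{18}
$$

where $\varphi_j$ is taken at $s=\lambda_n$.

To obtain (3), we transform (11) back to times $\tau>0$. By (15), the first term gives $-w(j)\sum_n c_{ni}c_{nj}e^{-\lambda_n\tau}$. The next two terms are supported on $\tau\le0$.

For the last term, (14) shows that $\varphi_j$ is the Laplace transform of $f_j=\sum_nc_{nj}\psi_ne^{-\lambda_n\tau}$. The $L^2$ norm of $f_j$ is $O(\tau^{-3/4})$ at short times, hence integrable. The last term therefore gives

$$
\int_0^1dx\,w''\int_0^\infty du\,f_i(x,\tau+u)f_j(x,u)=\sum_nc_{ni}e^{-\lambda_n\tau}\int_0^1w''\psi_n\varphi_j(x,\lambda_n)\,dx.
$$

Together with (18), this proves (3).

### 2.3 The symmetric exclusion process

For constant $D$, the modes are proportional to $\sin n\pi x$ and $\lambda_nm=n^2\pi^2$. If $\sigma$ is quadratic, $w''$ is constant and (18) becomes

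$$
G_{nj}=-\frac{c_{nj}}2\Big[w(j)-\frac{w''}{2n^2\pi^2}\Big]. \tag{19}
$$

The exclusion process has $D=1$ and $\sigma=2\rho(1-\rho)$, so that

$$
L\langle I_1(\tau)I_1(0)\rangle=-2\sum_{n\ge1}\big[n^2\pi^2\rho_b(1-\rho_b)+(\rho_a-\rho_b)^2\big]e^{-n^2\pi^2\tau}.
$$

This agrees with the expression that [3] checked against the microscopic dynamics.

## 3. Silent modes

In this section we prove that $N$ is finite and establish part (iii).

For $s>0$, the function $\varphi_0$ is positive and strictly decreasing on $[0,1)$, so $0\le\varphi_0\le1$. By the Cauchy–Schwarz inequality, the last integral in (18) is then bounded uniformly in $n$. Since $c_{n0}\to\infty$, one has $G_{n0}<0$ for all large $n$. Hence $N$ is finite.

### 3.1 A criterion independent of the diffusivity

We shall show that, for every $m$ and every $n$,

$$
\big|\big(\psi_n(x)\varphi_0(x,\lambda_n)\big)'\big|\le c_{n0}\qquad\text{on }[0,1]. \tag{20}
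$$

By the first form of (18), this gives $2G_{n0}\le-c_{n0}\big[w(0)-\int|w'|\big]$. So no mode is silent if $\int|w'|<w(0)$. Exchanging the two ends gives the same conclusion if $\int|w'|<w(1)$.

Since $\bar\rho$ is monotone, $\int|w'|\,dx=\int|\sigma'|\,d\rho$, which proves the criterion (4). For monotone $\sigma$ the left-hand side of (4) equals $|\sigma(\rho_a)-\sigma(\rho_b)|$, so (4) holds.

**Derivation of (20).** Set $X=\psi_n'\varphi_0$ and $Z=-\psi_n\varphi_0'$. On $[0,1)$ the functions $b=-\varphi_0'/\varphi_0$ and $d=\lambda_nm/b$ are positive, and

$$
X'=-bX-dZ,\qquad Z'=bX-dZ.
$$

Away from the finitely many zeros of $X$ and $Z$,

$$
(|X|+|Z|)'=-b\,(|X|-X\operatorname{sgn}Z)-d\,(|Z|+Z\operatorname{sgn}X)\le0.
$$

So $|X|+|Z|$ never exceeds its initial value $c_{n0}$. Since $(\psi_n\varphi_0)'=X-Z$, this proves (20).

### 3.2 Constant diffusivity

If $\sigma$ is quadratic, (19) shows that a silent mode requires $w(0)=w(1)=w''/(2n^2\pi^2)$. Then $w''>0$ and

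$$
w(1/2)=w''\Big[\frac1{2n^2\pi^2}-\frac18\Big]<0,
$$

which is impossible. This covers the exclusion, inclusion and Kipnis–Marchioro–Presutti models at any reservoir densities where $\sigma>0$.

Silent modes do occur. Take $\rho_a=1$, $\rho_b=0$, $D=1$ and $\sigma(\rho)=6-5\cos2\pi\rho$. For integer $l$,

$$
\int_0^1\cos(l\pi x)\cosh\big(n\pi(1-x)\big)\,dx=\frac{n\sinh n\pi}{\pi(n^2+l^2)}.
$$

Inserting this in (17), and using the symmetry $w(1-x)=w(x)$, one finds

$$
G_{nj}=-\frac{c_{nj}}2\,\frac{(n^2-4)(n^2-6)}{n^4+4}. \tag{21}
$$

The second mode is silent and no other is, so $N=1$. This completes the proof of (iii).

**Remark.** For fixed $D$, the numbers $G_{n0}$ and $G_{n1}$ are independent linear functionals of $\sigma$. A silent mode is therefore a condition of codimension two, and a generic mobility has none.

## 4. Transport coefficients in terms of the correlations

### 4.1 The diffusivity

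The poles of $S$ give the rates $\lambda_n$ of all the modes that are not silent. For such a mode, choose $j$ with $G_{nj}\ne0$. By (17),

$$
k_n=\frac{\operatorname{Res}_{s=-\lambda_n}S_{1j}}{\operatorname{Res}_{s=-\lambda_n}S_{0j}}. \tag{22}
$$

The unknown mobility cancels in this ratio.

Two systems with the same $S$ have the same number of silent modes. Indeed, if these numbers are $N$ and $\tilde N$, then $\tilde\lambda_{n+\tilde N-N}=\lambda_n$ for all large $n$. By (13),

$$
\frac{(n+\tilde N-N)\pi}{\tilde\ell}=\frac{n\pi}{\ell}+o(1),
$$

which forces $\tilde\ell=\ell$ and $\tilde N=N$.

Suppose now that all the pairs $(\lambda_n,k_n)$ are known. Then (15) and (16) give

$$
Y_{00}(s)=1+\sum_n\frac1{k_n\lambda_n\Delta'(-\lambda_n)}\,\frac s{s+\lambda_n},\qquad \Delta(s)=\prod_n\Big(1+\frac s{\lambda_n}\Big). \tag{23}
$$

For $N=0$, equations (22) and (23) express the response of the system through its boundary noise alone, at any distance from equilibrium.

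We now use Krein's theorem [12, 13]. Let $U$ and $V$ solve (9) with $U(0)=V'(0)=1$ and $U'(0)=V(0)=0$. The theorem states that the ratio $V/U$ at the far end, as a function of $s>0$, uniquely determines the length of the string and its mass distribution.

In our case $Y_{00}=U(1)/V(1)$. Thus the pairs $(\lambda_n,k_n)$ determine $m$, and (6) and (7) then give $\bar\rho$, $\langle J\rangle$ and $D$.

### 4.2 The mobility

Once $m$ is known, so is $g_x$. Differentiating (5) with respect to $x$ then gives $w$. Formula (5) holds for every system, whether or not it has silent modes.

**Derivation of (5).** Contour arguments of this type are classical in the study of products of Sturm–Liouville solutions, whose completeness goes back to Borg [15]. Fix $0<x<1$ and define

$$
H(s)=\int_0^xw\,g_x'(y,s)g_x'(y,-s)\,dy-g_x(0,s)\int_0^1w\,\varphi_0'(y,s)g_x'(y,-s)\,dy, \tag{24}
$$

where primes are derivatives in $y$. This function is analytic for $\mathrm{Re}\,s>-\lambda_1$ and real on the real axis. In appendix A we prove that

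$$
H(s)=O(|s|^{-1/2})\qquad\text{uniformly in }\mathrm{Re}\,s\ge0. \tag{25}
$$

Cauchy's theorem for $H(s)/s$ in the right half-plane then gives the Kramers–Kronig relation

$$
H(0)=-\frac2\pi\int_0^\infty\frac{d\omega}\omega\,\mathrm{Im}\,H(\mathrm i\omega),
$$

in which the integral converges absolutely.

At $s=0$ one has $g_x=y-x$, $\varphi_0=1-y$ and $\varphi_1=y$. Hence $H(0)=\int_0^xw-x\int_0^1w$ and $S_{01}(0)=-\int_0^1w$.

At $s=\mathrm i\omega$ the first integral in (24) is real. Writing $g_x(y,-s)=g_x(0,-s)\varphi_0(y,-s)+g_x(1,-s)\varphi_1(y,-s)$, the second term becomes

$$
-|g_x(0,s)|^2S_{00}(s)-g_x(0,s)\,g_x(1,-s)\,S_{01}(s).
$$

Since $S_{00}(\mathrm i\omega)$ is real, only the last product contributes to $\mathrm{Im}\,H$. This proves (5).

We have shown that systems with the same $S$ have the same $N$, and that each is determined by $S$ together with the pairs $(\lambda_n,k_n)$ of its silent modes. This proves (i), and all of (ii) except that the labels fill an open set.

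**Remark.** For $N=0$ it is enough to know the four correlations (3) in any time window $0<\tau_1<\tau<\tau_2$. By analyticity in $\tau$, they fix the exponents and amplitudes in (3), and hence $m$. They also fix $S_{01}$. Indeed, the estimates of appendix A show that $S_{01}(\mathrm i\omega)$ decays faster than any power, so the cross-correlation has no singular part at $\tau=0$.

## 5. Systems with the same correlations

### 5.1 A transformation of the transport coefficients

Choose a mode and write $\psi=\psi_n$ and $\lambda=\lambda_n$. Take two parameters $(\mu,t)$ close to $(\lambda,0)$ and set $\nu=\mu/\lambda$. Define $\chi$, $A$ and $B$ by

$$
\chi''=-\mu m\chi,\qquad \chi(0)=\frac{\mu-\lambda}{c_{n0}},\qquad \chi'(0)=t\,c_{n0}, \tag{26}
$$

$$
A=1+\int_0^xm\psi\chi,\qquad B=A+\frac{\psi\chi'}\mu. \tag{27}
$$

The mobility enters through the solution of

$$
\Gamma_1'=-\lambda m\Gamma_2,\qquad \Gamma_2'=w\psi'-\Gamma_1,\qquad \Gamma_1(0)=\Gamma_2(0)=0. \tag{28}
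$$

The new system $(\tilde m,\tilde w)$ is defined, as a function of a new coordinate $\tilde x$ with $\tilde x(0)=0$, by

$$
\frac{d\tilde x}{dx}=\frac{A^2}{\nu B^2},\qquad \tilde m=\frac{\nu^2B^4}{A^4}\,m,\qquad \tilde w=\frac{w+2\beta}\nu,\qquad \beta=\frac{\nu\chi\Gamma_1-\chi'\Gamma_2}{\mu B}. \tag{29}
$$

At $(\mu,t)=(\lambda,0)$ one has $\chi=0$, and (29) is the identity. For nearby parameters $A$, $B$, $\tilde m$ and $\tilde w$ are positive, and $\tilde m,\tilde w$ are $C^2$. We shall show three properties.

- **(a)** The coordinate $\tilde x$ runs over $[0,1]$. The pair $(\lambda_n,k_n)$ is replaced by $(\mu,\,k_n/A(1))$, and all other pairs are unchanged.
- **(b)** If mode $n$ is silent, then $\tilde S=S$.
- **(c)** If $\mu=\lambda$, then $\tilde S_{00}=S_{00}$, whether or not the mode is silent.

The change of $m$ is the classical Darboux transformation [14], written for a string. Applied to the density field, it would turn the white noise into a spatially correlated one. Property (b) says that a white noise of strength $\tilde w$ nevertheless gives the same correlations at the contacts.

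**Derivation of (a).** The Wronskian $\chi\psi'-\chi'\psi$ equals $(\mu-\lambda)A$, since both sides have the same derivative and the same value at $0$. Therefore

$$
\chi\psi'=\mu B-\lambda A,\qquad \psi\chi'=\mu(B-A),\qquad B'=\frac{\psi'\chi'}\mu. \tag{30}
$$

For a solution $\varphi$ of (9) with $s\ne-\mu$, let $W=\chi\varphi'-\chi'\varphi$ and $R=W/(\mu+s)$. Then $R'=m\chi\varphi$. Define

$$
\tilde\varphi=\frac{A\varphi-\psi R}B,\qquad \Pi=\varphi'+\frac{s\,\psi'R}{\lambda A}=\frac\nu A\,(P-\psi'R),\qquad P=B\varphi'-\frac{\psi'\chi'}\mu\varphi. \tag{31}
$$

The two forms of $\Pi$ agree by (30). Differentiating, and using (30) again,

$$
\tilde\varphi'=\frac A{B^2}(P-\psi'R),\qquad \Pi'=\frac{s\,m\,\nu B}{A^2}(A\varphi-\psi R).
$$

By (29), these are the equations $d\tilde\varphi/d\tilde x=\Pi$ and $d\Pi/d\tilde x=s\tilde m\tilde\varphi$. So $\tilde\varphi$ solves (9) for the new string.

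At both ends $\psi=0$, so $\tilde\varphi=\varphi$ there. For $s=0$ and $\varphi=x$ one has $\Pi=1$, which shows that $\tilde x(1)=1$. It follows that (31) maps $\varphi_j$ to $\tilde\varphi_j$.

At an end where $\varphi$ vanishes, (30) and (31) give

$$
\Pi=\frac{1+s/\lambda}{1+s/\mu}\,\varphi'.
$$

Applied to $\varphi=g_0$, this gives $\tilde\Delta(s)=\Delta(s)(1+s/\mu)/(1+s/\lambda)$, so only one eigenvalue moves. Applied to the other modes, it shows that their ratios $k$ do not change.

Finally, $(\psi/B)'=\psi'A/B^2$ and $(\psi'/A)'=-\mu m\psi B/A^2$. Hence $\psi/B$ is the mode with eigenvalue $\mu$, and its slope in $\tilde x$ is $\nu\psi'/A$. Its ratio is therefore $k_n/A(1)$.

**Derivation of (b) and (c).** Let $\varphi_\pm$ be any solutions of (9) at $\pm s$, with associated functions $R_\pm$ and $\Pi_\pm$. In appendix B we prove the identity

$$
\tilde w\,\Pi_+\Pi_-\frac{d\tilde x}{dx}-w\,\varphi_+'\varphi_-'=\Phi', \tag{32}
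$$

where

$$
\Phi=R_+(\gamma_1\varphi_-+\gamma_2\varphi_-')+R_-(\gamma_1\varphi_++\gamma_2\varphi_+')+\frac{2\chi'\gamma_1}\mu\varphi_+\varphi_-+\beta(\varphi_+\varphi_-)', \tag{33}
$$

$$
\gamma_1=-\frac{(1+\nu)\Gamma_1+\psi'\beta}{2B},\qquad \gamma_2=-\frac{(1+\nu)\Gamma_2+\psi\beta}{2\nu B}. \tag{34}
$$

Take $\varphi_+=\varphi_i(\cdot,s)$ and $\varphi_-=\varphi_j(\cdot,-s)$, and integrate (32). Since $\beta$, $\gamma_1$ and $\gamma_2$ vanish at $x=0$, we get

$$
\tilde S_{ij}-S_{ij}=\Phi(1).
$$

For any solution $\varphi$ of (9) at $s=\lambda$, (28) gives $(\Gamma_1\varphi+\Gamma_2\varphi')'=w\psi'\varphi'$. By (17), mode $n$ is therefore silent if and only if $\Gamma_1(1)=\Gamma_2(1)=0$. In that case $\beta$, $\gamma_1$ and $\gamma_2$ vanish at $x=1$ as well. So $\Phi(1)=0$, which proves (b).

If $\mu=\lambda$, then $\chi=t\psi$ vanishes at $x=1$. For $i=j=0$, so do $\varphi_\pm$, and hence $R_\pm$. Every term of (33) then vanishes at $x=1$, which proves (c).

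### 5.2 The number of free parameters

At $(\mu,t)=(\lambda,0)$ one has $\partial_tA(1)=\int m\psi^2=1$. So the map $(\mu,t)\mapsto(\mu,k_n/A(1))$ has an invertible derivative at that point.

Start from any system with spectral matrix $S$ and apply (29) to each of its $N$ silent modes in turn. By (b), the matrix $S$ is preserved at every step. The remaining silent modes stay silent, because $S$ has no poles at their rates.

By (a), the resulting smooth map from the $2N$ parameters to the $2N$ labels has an invertible, block-diagonal derivative at the starting point. Its image therefore contains a neighbourhood of the starting labels. This completes the proof of (ii).

For (iv), apply (29) with $\mu=\lambda_n$ to any finite set of modes. By (c), $S_{00}$ is unchanged. By (a), each chosen $k_n$ is divided by its own factor $1+t$, so the systems obtained are all different. The theorem is proved.

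**Remark.** We have not used the mean current. By (7), measuring it adds one equation, the value of $\int m$. This cannot remove the ambiguity altogether, because a continuous real function of $(\mu,t)$ takes some value twice. Near the example (21) there are thus distinct systems with the same mean current and the same spectral matrix.

### 5.3 An external field

Suppose that the current in (1) contains an extra term $h\,\sigma(\rho)$, with a known constant field $h$, and consider systems with $\langle J\rangle\neq0$. The profile obeys $D\bar\rho'=h\sigma-\langle J\rangle<0$. Define

$$
e=\frac{\langle J\rangle-h\sigma(\bar\rho)}C>0,\qquad y=\int_0^x\frac{dx'}{e(x')},
$$

where $C>0$ is chosen so that $y(1)=1$.

The adjoint equation is now $D\varphi''+h\sigma'\varphi'=s\varphi$. Since $e'/e=h\sigma'/D$, it becomes (9) in the variable $y$, with $m=e^2/D$. Formula (10) then holds in $y$ with $w=\sigma/e$.

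Conversely, $(m,w)$ determine the system through

$$
C=\frac{\rho_a-\rho_b}{\int m\,dy},\qquad \frac{d\bar\rho}{dy}=-Cm,\qquad e=\frac{\langle J\rangle}{C+hw},\qquad \int_0^1e\,dy=1.
$$

The systems thus correspond one-to-one to the pairs $(m,w)$ for which $C+hw$ has no zero, and this is an open condition. Parts (i), (ii) and (iv) therefore hold unchanged. So does the statement that a monotone mobility has no silent mode, since $w=C\sigma/(\langle J\rangle-h\sigma)$ is monotone in $\sigma$.

## 6. Summary

We have determined exactly what the two-time correlations of the boundary currents reveal about a one-dimensional diffusive system. Without silent modes, one steady state fixes $D(\rho)$ through (22) and (23), and $\sigma(\rho)$ through (5). By the Einstein relation $f''=2D/\sigma$ [2], it also fixes the equilibrium free energy $f(\rho)$ on $[\rho_b,\rho_a]$, up to an affine function. Each silent mode leaves exactly two numbers undetermined, and (29) shows how to vary them.

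The cross-spectrum decays rapidly with frequency, so fine details of $D$ and $\sigma$ will be hard to extract from measured data. A quantitative stability estimate remains to be found. We also do not know whether three-time correlations distinguish the systems (29), or whether a similar theorem holds with several conserved quantities.

## Appendix A. Derivation of (25)

Substituting $g_x=g_x(0,s)\varphi_0+g_x(1,s)\varphi_1$ in the first integral of (24) gives

$$
H(s)=\int_0^xw\,g_x(1,s)\varphi_1'(y,s)\,g_x'(y,-s)\,dy-\int_x^1w\,g_x(0,s)\varphi_0'(y,s)\,g_x'(y,-s)\,dy. \tag{A.1}
$$

Let $\xi(y)=\int_0^y\sqrt m$, and let $p=\sqrt s$ with $\mathrm{Re}\,p\ge0$. Since $m$ is $C^2$, the Liouville change of variable turns (9) into a Schrödinger equation with a continuous potential. Its basic estimates [14] read, with $d=|\xi(y)-\xi(z)|$,

$$
g_z(y,s)=\frac{\operatorname{sgn}(y-z)}{p\,[m(y)m(z)]^{1/4}}\Big[\sinh pd+O\big(e^{d\,\mathrm{Re}\,p}/|p|\big)\Big],
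$$

$$
g_z'(y,s)=\Big[\frac{m(y)}{m(z)}\Big]^{1/4}\Big[\cosh pd+O\big(e^{d\,\mathrm{Re}\,p}/|p|\big)\Big].
$$

They are uniform in $y$, $z$ and $|p|\ge1$.

Now take $\mathrm{Re}\,s\ge0$ with $|s|$ large, and let $q=\sqrt{-s}$ with $\mathrm{Re}\,q\ge0$. Then

$$
\mathrm{Re}\,p\ge|p|/\sqrt2,\qquad \mathrm{Re}\,q\le\mathrm{Re}\,p,\qquad |p\pm q|=\sqrt2\,|p|.
$$

Use $\varphi_1=g_0/g_0(1,s)$ and put $d=|\xi(y)-\xi(x)|$. For $y<x$,

$$
g_x(1,s)\varphi_1'(y,s)=\frac12\Big[\frac{m(y)}{m(x)}\Big]^{1/4}e^{-pd}\Big[1+O(1/|p|)+O\big(e^{-2\xi(y)\mathrm{Re}\,p}\big)\Big].
$$

The same estimate holds for $g_x(0,s)\varphi_0'(y,s)$ when $y>x$, with $\xi(y)$ replaced by $\ell-\xi(y)$.

Since $|e^{-pd}|\,e^{d\,\mathrm{Re}\,q}\le1$, each integrand in (A.1) equals

$$
\frac{w(y)}4\Big[\frac{m(y)}{m(x)}\Big]^{1/2}\big[e^{-(p-q)d}+e^{-(p+q)d}\big],
$$

up to terms whose integral is $O(1/|p|)$. Both exponentials have modulus at most one, and the prefactor is continuously differentiable. One integration by parts in $\xi$ therefore bounds their integrals by $O(1/|p\pm q|)$. This proves (25).

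## Appendix B. Derivation of (32)

Put $v=(w+2\beta)/B^2$. We first show that

$$
\beta'+\frac{2\chi'\gamma_1}\mu=-\frac{vB\psi'\chi'}\mu, \tag{B.1}
$$

$$
\gamma_1'+\mu m\gamma_2=\frac{v\psi'^2\chi'}{2\mu}, \tag{B.2}
$$

$$
\gamma_1+\gamma_2'=-\frac{v\psi'}2\Big(B+\frac A\nu\Big). \tag{B.3}
$$

Equations (26), (28) and (29) give $(\mu B\beta)'=\chi'[(1+\nu)\Gamma_1-w\psi']$. Using $B'=\psi'\chi'/\mu$ and $(1+\nu)\Gamma_1=-2B\gamma_1-\psi'\beta$, one obtains (B.1).

Differentiating the first definition in (34) gives $(2B\gamma_1)'=-2\mu mB\gamma_2-\psi'\beta'$. With (B.1), this is (B.2).

Differentiating the second definition in (34), and using (B.1) and (30), gives

$$
2\nu B(\gamma_1+\gamma_2')=\frac{2\psi'}\lambda(\chi\gamma_1-\chi'\gamma_2)-(1+\nu)w\psi'-2\psi'\beta+vB\psi'(B-A).
$$

By (30), $\nu\chi\psi'-\chi'\psi=\mu(\nu-1)B$. With (29) and (34), this yields $\chi\gamma_1-\chi'\gamma_2=-\mu\beta$. The right-hand side above then reduces to $-vB\psi'(\nu B+A)$, which is (B.3).

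We now compare the two sides of (32). By (29) and (31), the first term on the left equals $v(P_+-\psi'R_+)(P_--\psi'R_-)$. Since $W_\pm=(\mu\pm s)R_\pm$, one has $2\mu R_+R_-=R_+W_-+R_-W_+$. The left-hand side of (32) is therefore

$$
vP_+P_--w\varphi_+'\varphi_-'-v\psi'(R_+Q_-+R_-Q_+), \tag{B.4}
$$

where, by (30),

$$
Q=P-\frac{\psi'W}{2\mu}=\frac12\Big(B+\frac A\nu\Big)\varphi'-\frac{\psi'\chi'}{2\mu}\varphi.
$$

On the right-hand side, use $R_+'=m\chi\varphi_+$ and $\varphi_-''=[\mu-(\mu+s)]m\varphi_-$. The first term of (33) has derivative

$$
R_+\big[(\gamma_1'+\mu m\gamma_2)\varphi_-+(\gamma_1+\gamma_2')\varphi_-'\big]+m(\chi\gamma_1+\chi'\gamma_2)\varphi_+\varphi_-+m\chi\gamma_2(\varphi_+\varphi_-'-\varphi_+'\varphi_-).
$$

By (B.2) and (B.3), the square bracket equals $-v\psi'Q_-$. The second term of (33) gives the same expression with $+$ and $-$ exchanged, so the antisymmetric parts cancel. The terms containing $R_\pm$ thus agree with (B.4).

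For the rest of $\Phi'$, use $\chi''=-\mu m\chi$ and $(\varphi_+\varphi_-)''=2\varphi_+'\varphi_-'$. The remaining terms add up to

$$
\frac{2\chi'}\mu(\gamma_1'+\mu m\gamma_2)\,\varphi_+\varphi_-+\Big(\beta'+\frac{2\chi'\gamma_1}\mu\Big)(\varphi_+\varphi_-)'+2\beta\,\varphi_+'\varphi_-'.
$$

By (B.1), (B.2) and the definition of $v$, this equals

$$
\frac{v\psi'^2\chi'^2}{\mu^2}\varphi_+\varphi_--\frac{vB\psi'\chi'}\mu(\varphi_+\varphi_-)'+(vB^2-w)\varphi_+'\varphi_-'=vP_+P_--w\varphi_+'\varphi_-'.
$$

This is the remaining part of (B.4), and (32) follows.
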